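\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathcal D}
\newcommand{\fr}{\partial\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\Exp}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\1}{\mathbf 1}
\newcommand{\ud}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Var}{Var}

\title{Recurrence and transience of Knudsen billiards\\ in unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a particle that travels in straight lines in an unbounded domain of $\R^d$, $d\ge2$, and is scattered at random by the boundary. The reflection law may be any Markov kernel that obeys the reciprocity principle of kinetic theory and has a spectral gap; Knudsen's cosine law and the Maxwell and Cercignani--Lampis laws are examples. We prove that in every locally Lipschitz domain these laws are either all recurrent or all transient. We then give necessary and sufficient integral tests for recurrence in all convex domains, in all tubes of revolution when $d\ge3$, and in all symmetric planar tubes of monotone width. In particular, a tube of radius $x^\gamma$ is recurrent if and only if $\gamma\le1/d$. Finally, we show that a recurrent domain can lie between two translates of a transient one, so that large-scale shape alone cannot classify general domains.
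\end{abstract}

\section{Introduction}

A particle flies in a straight line inside a domain $\DD\subset\R^d$ until it meets the boundary, and then sets off with a new, random, velocity. This stochastic billiard is the standard model for a molecule of a gas so rarefied that only collisions with the walls matter. When $\DD$ is unbounded, the first question to ask is whether the particle keeps returning or escapes to infinity.

Menshikov, Vachkovskaia and Wade \cite{mvw} studied this question in smooth planar tubes $|y|<g(x)$ with $g(x)\approx x^\gamma$. Their reflection angles $\alpha$ are independent, symmetric about the normal, and bounded away from $\pm\pi/2$. They found a transition from recurrence to transience at
\begin{equation}\label{old}
\gamma_c=\frac{\Exp[\tan^2\alpha]}{1+2\Exp[\tan^2\alpha]},
\end{equation}
and they left open the case of angles with full support. Da Costa, Menshikov and Wade \cite{cmw} allowed the outgoing angle to depend on the incoming one, and again found a critical exponent that depends on the law. Their angles are also bounded away from $\pm\pi/2$, and they left open higher dimensions and the critical case.

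The restriction on the angles excludes the laws used in kinetic theory. A wall in equilibrium obeys a form of detailed balance called \emph{reciprocity} \cite{cer}. It therefore preserves Knudsen's cosine distribution \cite{knu}, which charges directions arbitrarily close to the tangent plane. For such walls the flights have heavy tails, and the sequence of collision points is in general not Markov.

This paper treats reciprocal laws with a spectral gap. In contrast with (\ref{old}), the law turns out to be irrelevant: recurrence is a property of the domain alone (Theorem \ref{univ}). We identify this property for all convex domains (Theorem \ref{convex}) and for tubes of revolution (Theorem \ref{tube}). When $d\ge3$ the radius of the tube may be any positive locally Lipschitz function, however wildly it oscillates. The tests are necessary and sufficient, so no critical cases remain. Some hypothesis on the domain is needed, since small obstacles near the wall can change the answer (Theorem \ref{blinds}).

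The proofs do not use the Lyapunov functions of \cite{mvw,cmw}. We first show that the escape flux of a reciprocal billiard is the minimum of a quadratic functional, although the process is not reversible. This reduces every problem to the cosine law. The main work is then to bound the Dirichlet form of the cosine law from below, with no control on the curvature of the wall or, for tubes, on its slope. In a convex domain we compare it with the form of a Cauchy-type jump process in the interior (Lemma \ref{cauchy}). In a tube we splice halves of two parallel chords into a single steeper chord (Lemma \ref{splice}).

We end this section with related work. Comets, Popov, Sch\"utz and Vachkovskaia developed the theory of the cosine law in bounded Lipschitz domains \cite{cpsv1}, and used its reversibility to study diffusion and transport in stationary random tubes \cite{cpsv2,cpsv3}. Variational estimates for the cosine law in finite ducts go back to DeMarcus \cite{dem}. For straight channels, diffusion limits with general reflection kernels appear in \cite{bbp,cfz}, and the logarithmic correction between parallel plates in \cite{bgt}. The Cayley transform of the reflection operator, which appears in our functional, also governs the diffusivity in \cite{cfz,cfg}. Splitting a function into its even and odd parts under velocity reversal is an idea from neutron transport \cite{vla}. Hermon's comparison of simple and non-backtracking walks \cite{her} is a discrete relative of Theorem \ref{univ}. The obstacles in Theorem \ref{blinds} are sets with prescribed projections, as in Falconer \cite{fal}; we obtain them from a theorem of Cs\"ornyei \cite{cso}.

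\section{Description of the model and results}

\subsection{Construction}

Let $d\ge2$, and let $\BB_r$ be the open ball of radius $r$ about the origin. Our standing assumption on the domain is the following.
\begin{itemize}
\item[(A1)] $\DD\ne\R^d$ is unbounded, open and connected. Near each boundary point it is, in suitable coordinates, the region above the graph of a Lipschitz function.
\end{itemize}
No uniformity is required of the Lipschitz constants. Let $\sigma$ be surface measure on $\fr$, and let $n_q$ be the inward unit normal, defined for $\sigma$-a.e.\ $q$.

Fix a rotation-invariant measure $\beta$ on $\R^d\setminus\{0\}$, normalized so that
\[
\lambda_q(\ud v):=(v\cdot n_q)_+\,\beta(\ud v)
\]
is a probability measure. For motion at unit speed $\beta$ lives on the unit sphere, and for a thermal wall it is Gaussian. In all cases the direction of $v$ under $\lambda_q$ has the cosine distribution. Put
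\[
M:=\{(q,v):q\in\fr,\ v\cdot n_q>0\},\qquad \mu(\ud q,\ud v):=\sigma(\ud q)\lambda_q(\ud v).
\]

A \emph{reflection law} is a measurable family $R=(R_q)$ of Markov kernels on the half-spaces $\{v:v\cdot n_q>0\}$. It defines a Markov chain $(\xi_n,v_n)_{n\ge0}$ as follows. The point $\xi_{n+1}$ is the first point of $\fr$ on the open ray from $\xi_n$ in direction $v_n$, and $v_{n+1}$ is drawn from $R_{\xi_{n+1}}(-v_n,\cdot)$. If there is no such point, we set $\xi_k=\infty$ for all $k>n$. The chain is well defined for $\mu$-a.e.\ initial state (see Section \ref{prelim}).

We call $R$ \emph{admissible} if there is $\rho\in[0,1)$ such that the following hold for a.e.\ $q$.
\begin{itemize}
\item[(R1)] Reciprocity: the measure $\lambda_q(\ud v)R_q(v,\ud v')$ is symmetric in $v,v'$.
\item[(R2)] Spectral gap: $\|R_q\phi\|\le\rho\|\phi\|$ for all $\phi\in L^2(\lambda_q)$ of mean zero.
\end{itemize}
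The law may vary arbitrarily along the wall. The basic example is the \emph{cosine law} $\Pi$, given by $\Pi_q(v,\cdot)=\lambda_q$, for which $\rho=0$. Maxwell's law uses $\Pi$ with probability $a\in(0,1]$ and specular reflection otherwise; it has $\rho=1-a$. Other examples are the Cercignani--Lampis laws \cite{cl} with accommodation coefficients in $(0,1]$, and the laws produced by the planar microstructures of \cite[Theorem 1]{cfg}.

We say that the billiard is \emph{recurrent} if $\liminf_{n}|\xi_n-\xi_0|=0$ a.s., for $\mu$-a.e.\ initial state. We say that it is \emph{transient} if $|\xi_n|\to\infty$ a.s., for $\mu$-a.e.\ initial state.

For a Borel set $A\subset\fr$ let $\tau_A:=\inf\{n\ge1:\xi_n\in A\}$, with $\inf\emptyset=\infty$. For disjoint Borel sets $A,B\subset\fr$ with $A$ bounded, define
\[
\capa_R(A,B):=\int_{\{q\in A\}}\Prob_{q,v}[\tau_B\le\tau_A]\,\mu(\ud q,\ud v).
\]
This is the flux of particles emitted by $A$ that reach $B$ before returning to $A$, or never return.

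\subsection{Main results}

\begin{theo}\label{univ}
Suppose that $\DD$ satisfies (A1). Then the billiard is either recurrent for every admissible law or transient for every admissible law. Moreover, for admissible $R$ and all $A,B$ as above,
\begin{equation}\label{compare}
\frac{1-\rho}{1+\rho}\,\capa_\Pi(A,B)\le\capa_R(A,B)\le\frac{1+\rho}{1-\rho}\,\capa_\Pi(A,B).
\end{equation}
\end{theo}

We may therefore call the domain itself recurrent or transient. For Maxwell's law the constant on the right of (\ref{compare}) is $(2-a)/a$, which is Smoluchowski's factor for a long straight pipe \cite{smo}. Condition (R2) cannot simply be dropped. Specular reflection and velocity reversal both satisfy (R1), and in a half-infinite cylinder the first is transient while the second is recurrent.

Now let $\DD$ be convex, with $0\in\DD$. Put $K_r:=\DD\cap\BB_r$ and
\[
I(r):=\int_{K_r}\int_{K_r}\frac{\ud z\,\ud z'}{|z-z'|^{d-1}},\qquad W(r):=\int_1^r\frac{s\,\ud s}{I(s)}.
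\]

\begin{theo}\label{convex}
An unbounded convex domain $\DD\neq\R^d$ containing $0$ is recurrent if and only if $W(\infty)=\infty$. Moreover, for every admissible $R$ and every sufficiently large $r_0$, there is $C<\infty$ such that for all $r\ge4r_0$,
\begin{equation}\label{flux}
\frac{1}{C\,W(r)}\le\capa_R(\fr\cap\BB_{r_0},\,\fr\setminus\BB_r)\le\frac{C}{W(r)}.
\end{equation}
\end{theo}

The test is easy to apply. By Lemma \ref{axes}, $I(r)$ is of order $|K_r|\,a_1\log(1+a_2/a_1)$, where $a_1\le a_2$ are the two smallest semi-axes of the John ellipsoid of $K_r$. For example, if $0<\gamma_1\le\dots\le\gamma_{d-1}\le1$, then
\begin{equation}\label{example}
\Big\{(x,y)\in\R\times\R^{d-1}:x>\sum_i|y_i|^{1/\gamma_i}\Big\}\text{ is recurrent}\iff\gamma_1+\sum_i\gamma_i\le1 .
\end{equation}

Next we turn to tubes. For a locally Lipschitz function $g:[0,\infty)\to(0,\infty)$, let
\[
\DD_g:=\{(x,y)\in\R\times\R^{d-1}:x>0,\ |y|<g(x)\},\qquad\delta(x):=\min_{w\ge0}\{g(w)+|x-w|\}.
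\]
Within a factor $\sqrt2$, $\delta(x)$ is the distance from $(x,0)$ to the side wall.

\begin{theo}\label{tube}
Let $g:[0,\infty)\to(0,\infty)$ be locally Lipschitz.
\begin{itemize}
\item[(i)] If $d\ge3$, then $\DD_g$ is recurrent if and only if $\displaystyle\int_0^\infty\frac{\ud x}{\delta(x)^d}=\infty$.
\item[(ii)] If $d=2$ and $g$ is monotone, then $\DD_g$ is recurrent if and only if $\displaystyle\int_2^\infty\frac{\ud x}{g(x)^2\log x}=\infty$.
\end{itemize}
\end{theo}

Thus for $g(x)=(1+x)^\gamma$ recurrence holds exactly when $\gamma\le1/d$. For reflected Brownian motion the threshold is $1/(d-1)$ \cite{pin}, so a paraboloid in $\R^3$ is recurrent for Brownian motion but transient for the billiard. In the plane, a width of order $\sqrt x(\log\log x)^b$ gives recurrence exactly when $b\le1/2$.

Knudsen \cite{knu} proposed that the resistance of a long circular tube in $\R^3$ is proportional to $\int g^{-3}$. Theorem \ref{tube}(i) shows that his formula decides recurrence for every profile, once $g$ is replaced by $\delta$. The replacement is needed, because thin diaphragms with small openings can make $\int\delta^{-3}$ diverge while $\int g^{-3}$ stays finite.

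In each of these classes, a subdomain of a recurrent domain is recurrent, and the tests involve only coarse geometry. Our last result shows that neither feature survives in general.

\begin{theo}\label{blinds}
Let $\gamma\in(1/2,1)$ and $\DD=\{(x,y)\in\R^2:x>|y|^{1/\gamma}\}$, which is transient by (\ref{example}). There is a recurrent domain $\DD'$, obtained by removing from $\DD$ a locally finite family of disjoint closed squares, such that
\[
\DD+(1,0)\subset\DD'\subset\DD .
\]
\end{theo}

\subsection{Open problems}

We have no exact test for planar tubes whose width is not monotone. We also do not know whether the phenomenon of Theorem \ref{blinds} can occur for simply connected planar domains. Laws that become specular at grazing incidence violate (R2), and may have other critical exponents. Almost-sure rates of escape, which \cite{mvw} obtained for bounded angles, and scaling limits in continuous time are not addressed here.

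Section \ref{general} contains the variational principle and the proof of Theorem \ref{univ}. Theorems \ref{convex}, \ref{tube} and \ref{blinds} are proved in Sections \ref{secconvex}, \ref{sectube} and \ref{secblinds}, which can be read independently. Below, $c$ and $C$ are positive constants that may depend on the domain, but not on test functions or scales, and $\asymp$ means equality up to such constants.

\section{Variational criteria for recurrence}\label{general}

\subsection{Preliminaries}\label{prelim}

We use some standard consequences of the area formula; see \cite{san,cpsv1}. Let $\ud\ell$ be the motion-invariant measure on lines, normalized so that for Borel sets $G,G'\subset\R^d$,
\begin{equation}\label{bp}
\int|\ell\cap G|\,|\ell\cap G'|\,\ud\ell=\int_G\int_{G'}\frac{\ud z\,\ud z'}{|z-z'|^{d-1}}.
\end{equation}
Almost every line meets $\fr$ transversally, in a locally finite set. A \emph{chord} is a component of $\ell\cap\DD$. Each state $(q,v)$ specifies an oriented chord and a speed. Under $\mu$ the speed is independent of the chord, and the chord is distributed as a constant times $\ud\ell$ times counting measure on the oriented chords of $\ell$ that start on $\fr$.

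Let $M_0\subset M$ consist of the states whose chord has a second endpoint $q'$, and let $M_\infty:=M\setminus M_0$. It follows that $(q,v)\mapsto(q',-v)$ is a $\mu$-preserving involution of $M_0$, up to null sets. Define
\[
Ju(q,v):=\1_{M_0}(q,v)\,u(q',-v),\qquad Ru(q,v):=\int R_q(v,\ud v')\,u(q,v').
\]
Under (R1), both operators are positive contractions of every $L^p(\mu)$ and are self-adjoint on $L^2(\mu)$. The transition operator of the chain, killed at $\infty$, is $P=JR$. In particular $\mu P\le\mu$, so from a.e.\ initial state the chain a.s.\ avoids any given null set.

We regard functions on $\fr$ as functions on $M$, and write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\mu)$. With the convention $f(\infty)=0$, the Dirichlet form of the cosine law is
\begin{equation}\label{form}
\EE(f):=\langle f,f-Jf\rangle=b_d\int\sum_{\text{chords }(q,q')\subset\ell}\big(f(q)-f(q')\big)^2\,\ud\ell,\qquad f\in L^2(\sigma),
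\end{equation}
where $1/b_d$ is the volume of the unit ball of $\R^{d-1}$. A ray from $q$ with the cosine distribution ends at $q'$ with $\sigma$-density
\begin{equation}\label{kernel}
\kappa(q,q')=b_d\,\frac{\big(n_q\cdot(q'-q)\big)\big(n_{q'}\cdot(q-q')\big)}{|q-q'|^{d+1}}\,\1\{(q,q')\text{ is a chord}\}.
\end{equation}
The bounded chords contribute $\frac12\iint(f(q)-f(q'))^2\kappa(q,q')\,\sigma(\ud q)\sigma(\ud q')$ to $\EE(f)$.

\subsection{A variational principle}

Fix $A,B$ and $t\in(0,1)$. Let $\theta:=t\1_{\fr\setminus(A\cup B)}$, which commutes with $R$ as a multiplication operator. Under (R1), the operator $Y:=(1-\theta R)(1+\theta R)^{-1}$ is bounded, self-adjoint and positive definite. Define
\begin{align*}
\mathcal H&:=\{w\in L^2(\mu):Jw=w\text{ on }M_0\},\\
\mathcal Q(w)&:=\langle w-\1_A,Y(w-\1_A)\rangle+\langle w,w\1_{M_\infty}\rangle,\\
h(q,v)&:=\Exp_{q,v}\big[t^{\tau_A-1};\,\tau_A<\tau_B\big].
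\end{align*}
As $t\uparrow1$, the quantity $\langle\1_A,1-h\rangle$ decreases to $\capa_R(A,B)$.

\begin{theo}\label{varprin}
If $R$ satisfies (R1), then $\langle\1_A,1-h\rangle=2\min_{w\in\mathcal H}\mathcal Q(w)$.
\end{theo}

\begin{proof}
Summing over the values of $\tau_A$ gives $h=\sum_{n\ge0}(J\theta R)^nJ\1_A\in L^2(\mu)$. Thus $h=J\hat h$, where $\hat h:=\1_A+\theta Rh$. Put
\[
u:=\tfrac12(\hat h+h),\qquad j:=\tfrac12(\hat h-h).
\]
On $M_0$ we have $Ju=u$ and $Jj=-j$. On $M_\infty$ we have $h=0$, so $j=u$. Hence $u\in\mathcal H$, and
\begin{equation}\label{kirchhoff}
\langle w,j\rangle=\langle w,u\1_{M_\infty}\rangle\qquad\text{for all }w\in\mathcal H.
\end{equation}
Since $\theta=0$ on $A$, the definition of $\hat h$ can be written $(1-\theta R)(u-\1_A)+(1+\theta R)j=0$. That is, $j=-Y(u-\1_A)$. So (\ref{kirchhoff}) says that $u$ is a critical point of the convex functional $\mathcal Q$ on $\mathcal H$, and therefore a minimizer. Taking $w=u$ in (\ref{kirchhoff}) gives $\mathcal Q(u)=\langle\1_A,j\rangle=\frac12\langle\1_A,1-h\rangle$.
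\end{proof}

For the cosine law we also have the usual Dirichlet principle. A \emph{test function} is a Borel function $f:\fr\to[0,1]$ with bounded support.

\begin{lm}\label{dirichlet}
$\capa_\Pi(A,B)$ is the infimum of $\EE(f)$ over test functions with $f=1$ on $A$ and $f=0$ on $B$.
\end{lm}

\begin{proof}
When $R=\Pi$, the function $\hat h$ depends only on $q$, and $\Pi J\hat h=\hat h/t$ off $A\cup B$. Hence $\hat h$ minimizes $\EE(f)+(t^{-1}-1)\|f\1_{A^c}\|^2$ over $f\in L^2(\sigma)$ with the given values on $A$ and $B$. The minimum equals $\langle\1_A,1-h\rangle$. Now take the infimum over $t$. We may restrict to test functions because $\EE$ is continuous on $L^2(\sigma)$ and does not increase when $f$ is truncated to $[0,1]$.
\end{proof}

\subsection{Proof of Theorem \ref{univ}}

We need an irreducibility statement; compare \cite{cpsv1} for bounded domains.

\begin{lm}\label{irred}
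If $\chi:\fr\to\{0,1\}$ is measurable and $J\chi=\chi$ a.e., then $\chi$ is a.e.\ constant.
\end{lm}

\begin{proof}
Set $\chi(\infty)=0$. Call $q$ typical if $\fr$ is differentiable at $q$ and a.e.\ chord from $q$ has the same value of $\chi$ at its two ends. Almost every $q$ is typical.

Fix any $q_0\in\fr$. By (A1) there are an open convex cone $\Gamma$ and $\eta>0$ such that $q+(\Gamma\cap\BB_\eta)\subset\DD$ for all $q\in\fr$ near $q_0$. If $q_0+\Gamma\subset\DD$, then an open set of rays from each such $q$ stays in $\DD$, so $\chi=0$ a.e.\ near $q_0$.

Otherwise $q_0+\Gamma$ meets the interior of $\R^d\setminus\DD$, so an open set of directions in $\Gamma$ gives bounded chords from $q_0$. By the area formula for the radial projection from $q_0$, one of these chords ends transversally at a typical point $q_1$. For $q\in\fr$ near $q_0$, the open segment $(q,q_1)$ lies in $\DD$. This holds near $q$ because $q_1-q\in\Gamma$, near $q_1$ by differentiability, and in between by compactness. Thus $\kappa(q_1,q)>0$, and so $\chi(q)=\chi(q_1)$, for a.e.\ $q$ near $q_0$.

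We may therefore take $\chi$ locally constant, so that the sets $S_i:=\{\chi=i\}$ are closed. Suppose that both are nonempty. As $\DD$ is connected, some point of $\DD$ is equidistant from them. This gives an open ball in $\DD$ that touches each $S_i$ at a point $q_i$. Choose $z_i$ very close to $q_i$ in the interior of $\R^d\setminus\DD$. The segment $[z_0,z_1]$ lies in the ball except near its ends, so it contains a chord from $S_0$ to $S_1$. Varying $z_0,z_1$ gives a set of such chords of positive measure, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
The operator $\Pi$ is the orthogonal projection onto functions of $q$, and $R\Pi=\Pi R=\Pi$. On the range of $\Pi$, the operator $Y$ does not depend on $R$. On the orthogonal complement, (R2) shows that $Y$ lies between $\frac{1-\rho}{1+\rho}$ and $\frac{1+\rho}{1-\rho}$, while for the cosine law it is the identity there. Theorem \ref{varprin} now gives (\ref{compare}) on letting $t\uparrow1$.

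Next apply Hopf's decomposition \cite[\S3.1]{kre} to the positive contraction $P$ of $L^1(\mu)$, whose adjoint is $P^*=RJ$. It gives a set $\CC\subset M$ with the following properties. For $0\le w\in L^1(\mu)$, the series $\sum_nP^nw$ converges a.e.\ off $\CC$ and diverges a.e.\ on $\CC\cap\{w>0\}$. Also, $P$ preserves the class of functions vanishing off $\CC$, and $P^*\1_\CC\ge\1_\CC$.

The function $w:=\1_\CC-P\1_\CC$ is nonnegative, vanishes off $\CC$, and has $\sum_nP^nw\le1$. Hence $w=0$. So $P\1_{\CC^c}=0$ on $\CC$, and by duality $P^*\1_\CC=0$ off $\CC$. Therefore $R(J\1_\CC)=\1_\CC$. For a.e.\ $q$, then, $R_q$ maps one indicator function to another, necessarily of the same mean $s$. By (R2), $s(1-s)\le\rho^2s(1-s)$, so $s\in\{0,1\}$. Thus $\1_\CC=J\1_\CC$ is a function of $q$. By Lemma \ref{irred}, $\CC$ is $\emptyset$ or $M$ up to a null set.

Let $A$ be bounded, with $\sigma(A)>0$. If $\CC=\emptyset$, then $\sum_nP^n\1_A<\infty$ a.e., so the billiard is transient. In this case $\capa_R(A,\emptyset)>0$, since otherwise a particle started in $A$ would return infinitely often.

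If $\CC=M$, let $w(q,v):=\1_A(q)\Prob_{q,v}[\tau_A=\infty]$. Then $P^nw$ is the probability that the last visit to $A$ occurs at time $n$. So $\sum_nP^nw\le1$, whence $w=0$ and $\capa_R(A,\emptyset)=0$. Letting $A$ run through a countable base of $\fr$ shows that the billiard is recurrent.

By (\ref{compare}), the same alternative holds for $R$ as for $\Pi$. Finally, under $\Pi$ the transition kernel of $(\xi_n)$ does not depend on $\beta$.
\end{proof}

This proof and Lemma \ref{dirichlet} give the criterion that we use from now on.

\begin{cor}\label{crit}
$\DD$ is transient if and only if there is a bounded set $A\subset\fr$ such that $\EE(f)$ is bounded away from $0$ over test functions with $f=1$ on $A$. In particular, $\DD$ is transient if $\mu(M_\infty)>0$.
\end{cor}

\section{Proofs for convex domains}\label{secconvex}

\subsection{Preliminaries}

Let $\DD$ be as in Theorem \ref{convex}. By John's theorem there is an open ellipsoid $E_k$, centred at $0$, such that $K_{2^k}$ contains a translate of $E_k$ and lies in a translate of $dE_k$. Let $a_1(k)\le\dots\le a_d(k)$ be its semi-axes. By convexity $K_r\subset K_{2r}\subset2K_r$, and so
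\begin{equation}\label{nest}
E_j\subset dE_k\quad(j\le k),\qquad E_{k+1}\subset2dE_k,\qquad I(2r)\asymp I(r).
\end{equation}
In particular $a_i(j)\le d\,a_i(k)$ for $j\le k$. There is a unit vector $e_*$ with $\DD+se_*\subset\DD$ for all $s\geq0$, so $a_d(k)\asymp2^k$. Put
\[
V_k:=|K_{2^k}|\asymp\prod_ia_i(k),\qquad\Lambda_k:=a_1(k)\log\Big(1+\frac{a_2(k)}{a_1(k)}\Big),\qquad c_k:=4^{-k}I(2^k).
\]
Then $W(2^n)\asymp\sum_{k=1}^n1/c_k$. Let $I_{jk}$ be the value of (\ref{bp}) for $G=K_{2^j}$ and $G'=K_{2^k}$.

\begin{lm}\label{axes}
We have $I(2^k)\asymp V_k\Lambda_k$ and $I_{jk}\le C2^{-|j-k|/4}(I_{jj}I_{kk})^{1/2}$.
\end{lm}

\begin{proof}
Write $K=K_{2^k}$. For every $z$ we have $|K\cap(z+\BB_s)|\le C\prod_i\min\{a_i,s\}$. The reverse bound, with another constant, holds when $z$ lies in the concentric half of the inscribed ellipsoid. Moreover
\[
\int_K\frac{\ud z'}{|z-z'|^{d-1}}=(d-1)\int_0^\infty\frac{|K\cap(z+\BB_s)|}{s^d}\,\ud s,\qquad\int_0^\infty\prod_i\frac{\min\{a_i,s\}}{s}\,\ud s\asymp\Lambda_k .
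\]
This proves the first claim, and shows that $I_{jk}\le CV_j\Lambda_k$. Thus for $j\le k$,
\[
\frac{I_{jk}^2}{I_{jj}I_{kk}}\le C\,\frac{V_j/\Lambda_j}{V_k/\Lambda_k},\qquad\text{where}\quad\frac V\Lambda\asymp\frac{\sqrt{a_2}}{\log(1+a_2/a_1)}\cdot\Big(\sqrt{a_2}\prod_{i\ge3}a_i\Big).
\]
Up to constants, the first factor is nondecreasing in both $a_1$ and $a_2$ on the region $a_1\le a_2$. From scale $j$ to scale $k$ the second factor is multiplied by at least $c(a_d(k)/a_d(j))^{1/2}\ge c2^{(k-j)/2}$.
\end{proof}

Given a vector $e\neq0$ and $z\in\DD$, let $z^+$ and $z^-$ be the endpoints of the chord through $z$ in the directions $e$ and $-e$. The next inequality is the key to the lower bound.

\begin{lm}\label{cauchy}
Let $G\subset\DD$ be open and $S\subset\fr$ be Borel, with $z^\pm\in S$ for all $z\in G$. Then for every test function $f$,
\[
b_d\int_G\int_G\frac{(f(z^+)-f(w^-))^2}{|z^+-w^-|^{d+1}}\,\ud z\,\ud w\le\int_S\int_S(f(q)-f(q'))^2\kappa(q,q')\,\sigma(\ud q)\sigma(\ud q').
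\]
\end{lm}

\begin{proof}
We may take $|e|=1$. Let $l(q)$ be the length of the chord parallel to $e$ that ends at $q$. Each of the maps $z\mapsto z^\pm$ sends Lebesgue measure on $G$ to a measure bounded by $l(q)|n_q\cdot e|\,\sigma(\ud q)$.

Let $q=z^+$ and $q'=w^-$. The points $q'+l(q')e$ and $q-l(q)e$ lie in $\overline\DD$, and hence on the inner side of every tangent plane. Therefore
\[
n_q\cdot(q'-q)\ge l(q')|n_q\cdot e|,\qquad n_{q'}\cdot(q-q')\ge l(q)|n_{q'}\cdot e|.
\]
The right sides are positive, so $(q,q')$ is a chord. Multiply the two inequalities and use (\ref{kernel}).
\end{proof}

\subsection{Proof of Theorem \ref{convex}}

By Theorem \ref{univ}, Lemma \ref{dirichlet} and Corollary \ref{crit}, it suffices to show that $\inf\EE(f)\asymp1/W(r)$. Here $f$ runs over test functions equal to $1$ in $\BB_{r_0}$ and to $0$ outside $\BB_r$, and the constants may depend on $r_0$.

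\medskip\noindent\emph{Upper bound.}
Let $\phi_k(z):=\min\{1,(2-2^{1-k}|z|)_+\}$. Take $f=\sum\alpha_k\phi_k$, where the sum is over $2r_0\le2^k\le r$, and the weights $\alpha_k$ are proportional to $1/c_k$ with sum $1$. Between the ends of the chord $\ell\cap\DD$, the function $\phi_k$ changes by at most $2^{1-k}|\ell\cap K_{2^k}|$. By (\ref{bp}), (\ref{form}) and Lemma \ref{axes},
\[
\EE(f)\le C\sum_{j,k}\alpha_j\alpha_k2^{-j-k}I_{jk}\le C\sum_k\alpha_k^2c_k\le\frac{C}{W(r)}.
\]

\medskip\noindent\emph{Lower bound.}
As $r\to\infty$, the sets $r^{-1}K_r$ decrease to the intersection of $\BB_1$ with the recession cone of $\DD$. If this cone has interior points, then $\mu(M_\infty)>0$. In that case $\EE(f)\ge c$ for $r_0$ large, which is enough. Otherwise $V_k=o(2^{kd})$, so we may assume that
\begin{equation}\label{thin}
a_1(k)=o(2^k).
\end{equation}

Shift the ellipsoid inscribed in $K_{2^k}$ by $3\cdot2^ke_*$, and call the result $o_k+E_k$. Put $U_k:=o_k+\frac12E_k$. Let $G_k$ be the convex hull of $o_k+E_k$ and $o_{k+1}+E_{k+1}$. Then
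\[
G_k\subset K_{8\cdot2^k}\cap\{z:z\cdot e_*>2\cdot2^k\}.
\]
Let $\|\cdot\|_k$ be the Euclidean norm with unit ball $E_k$. Call a vector $e$ \emph{$k$-short} if $\|e\|_k=1$ and $|e|\le3d^2a_1(k)$.

The set $K_{16\cdot2^k}$ lies in a translate of $16dE_k$. Together with (\ref{thin}), this gives $k_0$ such that for $k\ge k_0$, for $k$-short $e$, and for $z\in G_k$, the points $z^\pm$ exist and satisfy
\begin{equation}\label{ends}
\|z^\pm-z\|_k\le32d,\qquad|z^\pm-z|\le Ca_1(k),\qquad2^k<|z^\pm|<9\cdot2^k.
\end{equation}
Let $\EE_k$ be the contribution to $\EE(f)$ of the chords with both ends in $\{2^k<|q|<9\cdot2^k\}$. Then $\sum_k\EE_k\le4\EE(f)$.

\begin{lm}\label{block}
Let $k\ge k_0$ and let $e$ be $k$-short. Let $Z$ be uniform on $U_k$, and let $Z'$ be independent of $Z$ and uniform either on $U_k$ or on $U_{k+1}$. Then
\[
\Delta:=\Exp\big[(f(Z^+)-f(Z'^+))^2\big]\le C\EE_k/c_k .
\]
\end{lm}

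\begin{proof}
Fix $s\in[a_1,a_2]$, where $a_i=a_i(k)$. Let $\zeta$ be independent of $(Z,Z')$ and uniform on $(2d)^{-1}E_k\cap\BB_s$, a set of volume at least $ca_1s^{d-1}$. Let $N$ be the least even integer with $N\ge16\cdot2^k/s$, and put
\[
Z_i:=(1-i/N)Z+(i/N)Z'+\zeta\1\{i\text{ odd}\},\qquad0\le i\le N.
\]
By (\ref{nest}) each $Z_i$ lies in $G_k$, and consecutive points are at most $2s$ apart. For even $i$, the density of $Z_i$ is at most $C/V_k$, so the density of $(Z_i,Z_{i\pm1})$ is at most $C/(V_ka_1s^{d-1})$. Apply the Cauchy--Schwarz inequality along the zigzag $Z_0^+,Z_1^-,Z_2^+,\dots,Z_N^+$. Since $N\le C2^k/s$, we obtain
\[
4^{-k}V_ka_1\Delta\le\frac{C}{s^{d+1}}\int_{G_k}\int_{G_k}(f(z^+)-f(w^-))^2\,\1\{|z-w|\le2s\}\,\ud z\,\ud w.
\]
Sum this over $s=a_1,2a_1,4a_1,\dots$ up to $a_2$. The left sides add up to at least $c\,4^{-k}V_k\Lambda_k\Delta$, which is of order $c_k\Delta$. On the right, (\ref{ends}) gives
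\[
\sum_s\frac{\1\{|z-w|\le2s\}}{s^{d+1}}\le\frac{C}{(a_1+|z-w|)^{d+1}}\le\frac{C}{|z^+-w^-|^{d+1}}.
\]
Lemma \ref{cauchy} completes the proof.
\end{proof}

The thin direction of $K_{2^k}$ may rotate with $k$, so we must also compare different directions. Let $F_k(e):=\Exp[f(Z^+)]$, where $Z$ is uniform on $U_k$ and $Z^+$ is taken in direction $e$.

\begin{lm}\label{turn}
Let $k\ge k_0$ and $L:=32d$. If $e,e'$ are $k$-short and $\|e-e'\|_k\le1/(8L)$, then $(F_k(e)-F_k(e'))^2\le C\EE_k/c_k$.
\end{lm}

\begin{proof}
Let $\nu,\nu'$ be the laws of $Z^+$ for $e$ and $e'$. We claim that $\nu\wedge\nu'$ has mass at least $c$. The claim is affine invariant, so we may assume that $o_k=0$ and $E_k=\BB_1$. The $\sigma$-density of $\nu'$ at $q$ is
\[
(-n_q\cdot e')_+\,|U_k\cap(q+\R e')|\,/\,|U_k|,
\]
and similarly for $\nu$. Consider the boundary points $q=z+\tau e$ with $|z|<1/4$ and $\tau>0$. They form a set of area at least $c$, and $\tau\le L$ by (\ref{ends}). Since $z+\BB_{3/4}\subset\DD$, we have $-n_q\cdot e\ge3/(4L)$. Hence $-n_q\cdot e'\ge5/(8L)$. Also $|q-\tau e'|<3/8$. So both densities are at least $c$ on this set, which proves the claim.

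Integrating $(\nu f-\nu'f)^2\le2(f-\nu f)^2+2(f-\nu'f)^2$ against $\nu\wedge\nu'$ gives $(\nu f-\nu'f)^2\le C(\Var_\nu f+\Var_{\nu'}f)$. Lemma \ref{block} bounds both variances.
\end{proof}

Let $e_k$ be a shortest semi-axis vector of $E_k$. Choose the signs inductively so that $e_k$ and $e_{k+1}$ make an angle of at most $\pi/2$ for the norm $\|\cdot\|_k$. By (\ref{nest}), the vector $e':=e_{k+1}/\|e_{k+1}\|_k$ has $|e'|\le2d^2a_1(k)$. The shorter arc from $e_k$ to $e'$ on the $\|\cdot\|_k$-unit sphere consists of combinations of these vectors with coefficients in $[0,1]$. All its points are therefore $k$-short. Applying Lemma \ref{turn} a bounded number of times along the arc, and then Lemma \ref{block} with direction $e'$, we get
\[
\big(F_k(e_k)-F_{k+1}(e_{k+1})\big)^2\le C\EE_k/c_k .
\]
If $r_0\ge9\cdot2^{k_0}$, then $F_{k_0}(e_{k_0})=1$, while $F_k(e_k)=0$ once $2^k\ge r$. By the Cauchy--Schwarz inequality,
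\[
1\le C\Big(\sum_{k\ge k_0,\ 2^k<r}\frac1{c_k}\Big)\sum_k\EE_k\le C\,W(r)\,\EE(f).
\]
This proves Theorem \ref{convex}.\qed

\section{Proofs for tubes}\label{sectube}

\subsection{Proofs for recurrence}

Let $\Sigma_x:=\{x\}\times\{|y|<g(x)\}$ be the cross-section at $x$. The lines that meet $\Sigma_x$ have measure $Cg(x)^{d-1}$. Those that meet both $\Sigma_x$ and $\Sigma_{x'}$ have measure at most
\begin{equation}\label{discs}
C\Big(\frac{g(x)g(x')}{|x-x'|}\Big)^{d-1}.
\end{equation}
Fix $r_0\ge2$. Given a compactly supported probability measure $\alpha$ on $(r_0,\infty)$, consider the test function $f(x,y):=\alpha((x,\infty))$. Its increment along a.e.\ chord is the $\alpha$-measure of the set of cross-sections that the chord meets. By Corollary \ref{crit}, it suffices to choose $\alpha$ so that $\EE(f)$ is arbitrarily small.

\begin{proof}[Proof of recurrence in Theorem \ref{tube}(i)]
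Suppose that $\int\delta^{-d}=\infty$. Call $x,x'$ separated if $|x-x'|\ge g(x)+g(x')$. Choose points of $[0,L]$ one at a time, each minimizing $g$ among the points separated from all those already chosen. The procedure ends with finitely many points $x_i$. Number them in increasing order and put $g_i:=g(x_i)$.

For each $w\in[0,L]$ there is $i$ with $g_i\le g(w)$ and $|w-x_i|\le2g(w)$. So if the minimum defining $\delta(x)$ is attained in $[0,L]$, then $3\delta(x)\ge\min_i(g_i+|x-x_i|)$. Given $L'$, it follows that for $L$ large,
\[
\int_0^{L'}\frac{\ud x}{\delta(x)^d}\le3^d\sum_i\int_\R\frac{\ud x}{(g_i+|x-x_i|)^d}\le C\sum_ig_i^{1-d}.
\]
The points $x_i\le r_0$ contribute a bounded amount, and we discard them. Thus $\sum_ig_i^{1-d}$ can be made as large as we wish.

For $i\le j$, let $\Theta_{ij}=\Theta_{ji}$ be the measure of the lines that meet all of $\Sigma_{x_i},\dots,\Sigma_{x_j}$. We claim that
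\begin{equation}\label{decay}
\Theta_{ij}\le C\,(g_ig_j)^{(d-1)/2}\,(1+|i-j|)^{1-d}.
\end{equation}
This is clear for $i=j$. For $i<j$, (\ref{discs}) gives $\Theta_{ij}\le C\eta^{d-1}$, where $\eta$ is the minimum of $g_ag_b/(x_b-x_a)$ over $i\le a<b\le j$. Now let $a$ minimize $g_a$ over $[i,j]$. For $a<b\le j$, separation gives $x_b-x_a\ge g_a+\dots+g_b$, and so $g_b\ge\eta(b-a)$. Using separation once more,
\[
g_ig_j\ge g_ag_j\ge\eta(x_j-x_a)\ge\eta\sum_{b=a+1}^jg_b\ge\tfrac12\eta^2(j-a)^2 .
\]
By symmetry $g_ig_j\ge\frac12\eta^2(a-i)^2$. Hence $\eta(j-i)\le(8g_ig_j)^{1/2}$, which proves (\ref{decay}).

Let $\alpha$ give mass $\alpha_i$, proportional to $g_i^{1-d}$, to $x_i$. Since $d\ge3$, the last factor in (\ref{decay}) is summable, and so
\[
\EE(f)\le C\sum_{i,j}\alpha_i\alpha_j\Theta_{ij}\le C\sum_i\alpha_i^2g_i^{d-1}=C\Big(\sum_ig_i^{1-d}\Big)^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of recurrence in Theorem \ref{tube}(ii)]
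Suppose that the integral diverges. As $g$ is monotone, it still diverges when $g$ is replaced by $\hat g:=1+g$. Let $\alpha$ have a density. The two bounds on measures of lines given above yield
\[
\EE(f)\le C\iint\frac{\alpha(x)\hat g(x)\,\alpha(x')\hat g(x')}{1+|x-x'|}\,\ud x\,\ud x'\le C\int\alpha(x)^2\hat g(x)^2\log x\,\ud x .
\]
The second step is Schur's test, since $\int_0^\infty(x/x')^{1/2}(1+|x-x'|)^{-1}\ud x'\le C\log x$ for $x\ge2$. Take $\alpha$ proportional to $1/(\hat g^2\log x)$ on $[2r_0,L]$, and let $L\to\infty$.
\end{proof}

\subsection{Two lemmas on chords}

We now prepare for the proofs of transience. If $\liminf_{x\to\infty}g(x)/x>0$, then $\mu(M_\infty)>0$ and there is nothing to prove. So we assume that this $\liminf$ is $0$.

Let $f$ be a test function equal to $1$ on $\{x\le r_0\}$, with $r_0$ to be chosen. We must show that $\EE(f)\ge c$. Averaging $f$ over the orthogonal group of $\R^{d-1}$ does not increase $\EE(f)$, so we may assume that $f$ depends only on $x$. Extend the tube by setting $g(x)=g(0)$ and $f(x)=1$ for $x<0$. This leaves $\EE(f)$ unchanged, and every chord not parallel to the axis is bounded.

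Almost every line has the form $\{(x+t\tau,\,y+\tau\omega):\tau\in\R\}$, with $t>0$, $|\omega|=1$ and $y\perp\omega$. In these coordinates $\ud\ell$ is a constant times $(1+t^2)^{-(d+1)/2}\,\ud x\,\ud t\,\ud y\,\ud\omega$. Put $p:=|y|$. At axial coordinate $w$, the line is at distance $(p^2+(w-x)^2/t^2)^{1/2}$ from the axis.

When $g(x)>p$, let $X^-(x,t,p)<x<X^+(x,t,p)$ be the axial coordinates of the ends of the chord through $(x,y)$. For $d\ge3$, (\ref{form}) gives
\begin{equation}\label{slices}
\EE(f)\ge c\int_0^\infty p^{d-3}\,\ud p\int_0^\infty\frac{\ud t}{(1+t^2)^{(d+1)/2}}\int_{\{g>p\}}\big(f(X^+)-f(X^-)\big)^2\,\ud x .
\end{equation}
For $d=2$ the same holds with $p=0$ and no integral over $p$. We write
\[
u(x,t,p):=f(X^-(x,t,p)).
\]

Suppose that $g\ge m$ on $[x-tm,x+tm]$ and that $p\le m/2$. Outside this interval the line is at distance more than $m$ from the axis. So $X^\pm(x,t,p)$ do not change if $g$ is replaced by $\max\{g,m\}$. We call this \emph{raising $g$ to level $m$}. After it, $h:=(g^2-p^2)^{1/2}\geq m/2$ is locally Lipschitz, and
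\begin{equation}\label{records}
X^-=\max\{w:w+th(w)=x\},\qquad X^+=\min\{w:w-th(w)=x\}.
\end{equation}

The first lemma says that a half-chord can be made steeper without moving its endpoint, and that this does not compress measure by much.

\begin{lm}\label{pivot}
Let $H:\R\to(0,\infty)$ be continuous and constant near $-\infty$, and put $X_H(x):=\max\{w:w+H(w)=x\}$. Let $\tilde H=\psi\circ H$, where $\psi>0$ and $\frac12\le\psi'\le1$ on the range of $H$. Define $\tilde x:=X_H(x)+\tilde H(X_H(x))$. Then $X_{\tilde H}(\tilde x)=X_H(x)$, and $\int\phi(\tilde x)\,\ud x\le2\int\phi(x)\,\ud x$ for every Borel $\phi\ge0$.
\end{lm}

\begin{proof}
For $w_1<w_2$, the mean value theorem gives $\vartheta\in[\frac12,1]$ such that $\tilde H(w_2)-\tilde H(w_1)=\vartheta(H(w_2)-H(w_1))$. Hence
\[
\big(w_2+\tilde H(w_2)\big)-\big(w_1+\tilde H(w_1)\big)\ge\vartheta\big[(w_2+H(w_2))-(w_1+H(w_1))\big].
\]
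If $w_1=X_H(x)$, the right side is positive for all $w_2>w_1$, which proves the first claim. Taking $w_i=X_H(x_i)$ with $x_1<x_2$ gives $\tilde x_2-\tilde x_1\ge\frac12(x_2-x_1)$, which proves the second.
\end{proof}

The second lemma is a Poincar\'e inequality that uses only a lower bound on $g$. Write $\Var_Q$ for variance under the uniform law on an interval $Q$, and put
\[
\EE(Q,T,p):=T^{-3}\int_{T/2}^{2T}\int_Q\big(f(X^+)-f(X^-)\big)^2\,\ud x\,\ud t .
\]

\begin{lm}\label{splice}
Let $T\ge1$, $m>0$ and $0\le p\le m/2$. Let $Q$ be an interval with $|Q|\ge Tm$, and suppose that $g\ge m$ within distance $2Tm$ of $Q$. Then, with an absolute constant $C$,
\[
\frac1T\int_T^{2T}\Var_Qu(\cdot,t,p)\,\ud t\le\frac{C|Q|}{m^2}\,\EE(Q,T,p).
\]
\end{lm}

\begin{proof}
Raise $g$ to level $m$, and drop $p$ from the notation. Fix $b\in[0,Tm/2]$, and let $\Omega_b$ be the set of $(x,t)$ with $x,x+b\in Q$ and $t\in[T,2T]$. For $(x,t)\in\Omega_b$ put
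\begin{equation}\label{pair}
w:=X^+(x,t),\qquad w':=X^-(x+b,t).
\end{equation}
By (\ref{records}), we can recover $(x,t)=\Psi_b(w,w')$ from the formulas
\[
t=\frac{w-w'+b}{h(w)+h(w')},\qquad x=w-th(w).
\]
The map $\Psi_b$ is locally Lipschitz on $\R^2$. Let $S$ be the set of pairs (\ref{pair}). It is Borel, since membership can be tested by substituting $(x,t)=\Psi_b(w,w')$ into (\ref{pair}), and $\Psi_b$ maps it bijectively onto $\Omega_b$.

Now set $(\hat x,\hat t):=\Psi_0(w,w')$. Explicitly,
\[
\hat t=t-\frac{b}{h(w)+h(w')}\in[t/2,t],\qquad\hat x=x+\frac{b\,h(w)}{h(w)+h(w')}\in Q,
\]
and $\hat x=w-\hat th(w)=w'+\hat th(w')$. Lemma \ref{pivot}, with $H=th$ and $\tilde H=\hat th$, gives $X^-(\hat x,\hat t)=w'$. The mirror-image argument gives $X^+(\hat x,\hat t)=w$. So $w$ and $w'$ are the ends of a single chord, and $\Psi_0$ maps $S$ injectively into $Q\times[T/2,2T]$.

Differentiating $w-th(w)=x$ and $w'+th(w')=x+b$ shows that the absolute Jacobian of $\Psi_b$ is a.e.
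\[
\frac{|1-th'(w)|\,|1+th'(w')|}{h(w)+h(w')}.
\]
That of $\Psi_0$ is the same with $\hat t$ in place of $t$. On $S$, the extremal properties (\ref{records}) give $1-th'(w)\ge0$ and $1+th'(w')\ge0$ wherever the derivatives exist. Since $1\mp\hat th'\ge(\hat t/t)(1\mp th')$, the Jacobian of $\Psi_b$ is at most four times that of $\Psi_0$ a.e.\ on $S$. By the area formula,
\[
\iint_{\Omega_b}\big(f(X^+(x,t))-u(x+b,t)\big)^2\,\ud x\,\ud t\le4T^3\EE(Q,T,p).
\]
Comparing $f(X^+(x,t))$ with $u(x,t)$, we deduce that
\begin{equation}\label{shift}
\iint_{\Omega_b}\big(u(x+b,t)-u(x,t)\big)^2\,\ud x\,\ud t\le10\,T^3\EE(Q,T,p).
\end{equation}

Any shift $b\le|Q|$ is the sum of $N:=\lceil2|Q|/(Tm)\rceil$ equal shifts of size at most $Tm/2$. So (\ref{shift}) holds for all $b\in[0,|Q|]$ with an extra factor $N^2\le9|Q|^2/(Tm)^2$ on the right. The integral of the left side of (\ref{shift}) over these $b$ is $|Q|^2\int_T^{2T}\Var_Qu(\cdot,t)\,\ud t$, and the lemma follows.
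\end{proof}

\subsection{Proofs for transience}

\begin{proof}[Proof of transience in Theorem \ref{tube}(i)]
Suppose that $\int\delta^{-d}<\infty$. Put $x_0:=0$, $m_i:=\delta(x_i)/100$ and $x_{i+1}:=x_i+m_i$. Since $\delta$ is positive and $1$-Lipschitz, we have $x_i\to\infty$ and $0.99\le m_{i+1}/m_i\le1.01$, and also
\[
\sum_im_i^{1-d}\asymp\int_0^\infty\delta(x)^{-d}\,\ud x<\infty .
\]
The intervals $Q_i:=[x_i,x_i+3m_i]$ have bounded overlap. Since $g(x)\ge\delta(x_i)-|x-x_i|$, Lemma \ref{splice} applies to $Q_i$ with $T=1$ and $m=m_i$.

Let $F_i$ be the mean of $u$ over $[x_i,x_{i+1}]\times[1,2]\times[m_i/4,m_i/3]$. If $r_0\ge x_1$, then $F_0=1$. Because $x\le X^-+tg(X^-)$ and $f$ vanishes far to the right, $F_i=0$ for large $i$.

Fix $i$ and raise $g$ to level $m_i$. Let $j\in\{i,i+1\}$, $t\in[1,2]$, $p\in[m_j/4,m_j/3]$ and $\tilde p\in[m_i/10,m_i/5]$, so that $\tilde p\le p\le m_i/2$. Apply Lemma \ref{pivot} with
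\[
H=t(g^2-p^2)^{1/2},\qquad\psi(H)=\big(H^2+t^2(p^2-\tilde p^2)\big)^{1/2}.
\]
For $x\in[x_j,x_{j+1}]$ it gives $u(x,t,p)=u(\tilde x,t,\tilde p)$, where $\tilde x\in[x,x+tp]\subset Q_i$. If $\bar u(t,\tilde p)$ denotes the mean of $u(\cdot,t,\tilde p)$ over $Q_i$, then
\[
\frac1{m_j}\int_{x_j}^{x_{j+1}}\big(u(x,t,p)-\bar u(t,\tilde p)\big)^2\,\ud x\le C\Var_{Q_i}u(\cdot,t,\tilde p).
\]
Average over $t,p,\tilde p$. This compares both $F_i$ and $F_{i+1}$ with the same average of $\bar u$, and Lemma \ref{splice} gives
\[
(F_i-F_{i+1})^2\le Cm_i^{1-d}\int_{m_i/10}^{m_i/5}\tilde p^{\,d-3}\,\EE(Q_i,1,\tilde p)\,\ud\tilde p .
\]
By (\ref{slices}), these integrals sum to at most $C\EE(f)$. The Cauchy--Schwarz inequality now gives $1\le C\EE(f)\sum_im_i^{1-d}$.
\end{proof}

In the plane, the logarithm arises because of order $k$ dyadic ranges of slopes are available at distance $2^k$. We spread the flow among them by the method of random paths \cite[Chapter 2]{lp}.

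\begin{proof}[Proof of transience in Theorem \ref{tube}(ii)]
Suppose that the integral converges, so that $g$ is nondecreasing. Put $m_k:=\min_{1\le i\le k}2^{2(k-i)/3}g(2^{i-1})$. Then
\begin{equation}\label{sum}
\sum_{k\ge1}\frac{2^k}{km_k^2}\le\sum_{i\ge1}\frac{2^i}{i\,g(2^{i-1})^2}\sum_{k\ge i}2^{-(k-i)/3}<\infty .
\end{equation}
Also $m_k\le g(2^{k-1})$ and $m_k\le C2^{2k/3}$. So for $k\ge k_0$, with $k_0$ large, Lemma \ref{splice} applies with $Q_k:=[2^k,2^{k+2}]$, $m=m_k$, $p=0$ and $T=2^j$, for every integer $j\in[0,k/4]$. By (\ref{slices}), the numbers $\EE_{k,j}:=\EE(Q_k,2^j,0)$ sum to at most $C\EE(f)$.

Let $F_{k,j}$ be the mean of $u(\cdot,\cdot,0)$ over $[2^k,2^{k+1}]\times[2^j,2^{j+1}]$. We claim that
\begin{equation}\label{wedge}
(F_{k,j}-F_{k+1,j'})^2\le C\,2^km_k^{-2}\,\EE_{k,j}\qquad\text{for }j'\in\{j,j+1\}.
\end{equation}
To see this, compare each of the three means with the mean of $u$ over $Q_k\times[T,2T]$. For $F_{k,j}$ and $F_{k+1,j}$, Lemma \ref{splice} applies directly. For $F_{k+1,j+1}$, let $x\in[2^{k+1},2^{k+2}]$ and $t\in[T,2T]$. Lemma \ref{pivot} with $H=2tg$ and $\tilde H=tg$ gives $u(x,2t,0)=u(\tilde x,t,0)$, where $\tilde x=\frac12(x+X^-(x,2t,0))$. If $k_0$ is large then $x>2tg(0)$, so $X^-(x,2t,0)\ge0$ and $\tilde x\in Q_k$. The integral bound in Lemma \ref{pivot}, followed by Lemma \ref{splice}, proves (\ref{wedge}).

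Let $\vartheta$ be uniform on $[0,1/4]$, and put $j_k:=\lfloor\vartheta k\rfloor$. Then $\Prob[j_k=j]\le4/k$. If $r_0\ge2^{k_0+1}$, then $F_{k_0,j_{k_0}}=1$. As in the previous proof, $F_{k,j_k}=0$ for large $k$, since $t=o(x)$ on the boxes involved. Sum the increments along this path, take expectations, and use the Cauchy--Schwarz inequality:
\[
1\le C\sum_{k\ge k_0}\sum_{0\le j\le k/4}\frac1k\Big(\frac{2^k\EE_{k,j}}{m_k^2}\Big)^{1/2}\le C\Big(\sum_k\frac{2^k}{km_k^2}\Big)^{1/2}\EE(f)^{1/2}.
\]
By (\ref{sum}), $\EE(f)\ge c$.
\end{proof}

\section{Proof of Theorem \ref{blinds}}\label{secblinds}

We use the following result of Cs\"ornyei \cite{cso}. \emph{For every Borel set $A\subset\R^2$ and every $\sigma$-finite Borel measure on $\R^2$, there is a Borel set of lines whose union has the same measure as $A$, and which contains lines through each point of $A$ in a residual set of directions.} It allows us to build a screen that stops a prescribed family of lines and is almost transparent to all others.

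\begin{lm}\label{screen}
Let $\mathcal G$ be a Borel set of lines in $\R^2$ of finite measure, let $U\subset\R^2$ be open, and let $\eps>0$. There is a finite union $S\subset U$ of disjoint closed squares such that, apart from a set of lines of measure at most $\eps$, a line meets $S$ if and only if it belongs to $\mathcal G$ and meets $U$.
\end{lm}

\begin{proof}
Identify the line $y=ax+b$ with the point $(a,b)$, and the point $(x,y)$ with the line $\{(a,b):b=y-ax\}$. Apply Cs\"ornyei's theorem to $\mathcal G$ in the $(a,b)$-plane, with a finite measure equivalent to Lebesgue measure. We obtain a Borel set $F\subset\R^2$ that is dense in every non-vertical line of $\mathcal G$ and is missed by a.e.\ line outside $\mathcal G$.

For each non-vertical $\ell\in\mathcal G$ that meets $U$, select a point of $\ell\cap F\cap U$. By the Jankov--von Neumann theorem this can be done measurably. By Lusin's theorem the selection is continuous on a compact set of lines that omits measure at most $\eps/3$. Its image there is a compact set $F'\subset F\cap U$.

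Take the closed squares of a fine grid that meet $F'$. By compactness, if the grid is fine enough then they lie in $U$, and the lines outside $\mathcal G$ that meet them have measure at most $\eps/3$. Shrink the squares slightly to make them disjoint, losing lines of measure at most $\eps/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blinds}]
We have $\DD=\{\varphi>0\}$, where $\varphi(x,y):=x-|y|^{1/\gamma}$ is concave. We remove squares in stages. At stage $n\ge1$, choose $r_n\ge n$ so that all earlier squares lie in $\{x<r_n\}$. Let $\mathcal G$ be the set of lines that meet the segment $\Sigma:=\DD\cap\{x=r_n\}$. Choose an integer $N\ge2$ that is at least $n$ times the measure of $\mathcal G$. For $\eta\in(0,1)$, consider the layers
\[
U_j:=\{x>r_n\}\cap\{\eta(N-j)<N\varphi<\eta(N-j+1)\},\qquad1\le j<N .
\]
A line that is neither horizontal nor vertical, and that crosses $\Sigma$ where $\varphi>\eta$, then passes through $U_1,\dots,U_{N-1}$ in this order. Take $\eta$ small, and apply Lemma \ref{screen} in each layer with a small $\eps$. We obtain screens $S_j\subset U_j$ with the following property. Apart from a set of lines of measure at most $1/n$, every line of $\mathcal G$ meets $S_1,\dots,S_{N-1}$ in this order, and every other line misses them all. Remove these screens.

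Let $\DD'$ be the domain that remains after all stages. It satisfies (A1), and it contains $\{\varphi>1\}=\DD+(1,0)$. Define a test function $f_n$ on $\partial\DD'$ to be $1$ on $\{x\le r_n\}$, to be $1-j/N$ on the screen $S_j$ of stage $n$, and to be $0$ elsewhere. The squares of later stages lie to the right of all the screens of stage $n$.

We evaluate (\ref{form}) line by line. A non-exceptional line outside $\mathcal G$ contributes $0$. Along a non-exceptional line of $\mathcal G$, the function $f_n$ falls from $1$ to $0$ in $N$ equal steps, so the line contributes $1/N$. Along a.e.\ line, concavity of $\varphi$ shows that the successive values of $f_n$ in $\{x>r_n\}$ form a unimodal sequence, so an exceptional line contributes at most $3$. Hence $\EE(f_n)\le4b_2/n$. Since $r_n\to\infty$, Corollary \ref{crit} shows that $\DD'$ is recurrent.
\end{proof}

\end{document}
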